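\documentclass[a4paper, 12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kkk}{\mathbf k}
\newcommand{\zC}{\mathbb C}
\newcommand{\zT}{\mathbb T}
\newcommand{\zZ}{\mathbb Z}
\newcommand{\Sch}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Simultaneous lower bounds for polynomials on $L_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_1,\dots,P_n$ be norm one homogeneous polynomials of degrees $k_1,\dots,k_n$ on a complex $L_p$ space or a Schatten class $\Sch_p$. For $1\le p\le 2$ and $\sum a_i^p<1$, we find a point of the unit ball at which $|P_i|\ge a_i^{k_i}$ for every $i$. This is optimal, and the sharp product inequality of Carando, Pinasco and Rodr\'iguez follows by multiplication. For $p>2$ we obtain the best constant in the product inequality over all subspaces of $L_p$. On $L_p$ and $\Sch_p$ themselves, we show that the Hilbert space constant is valid up to a factor $C^{k_1+\dots+k_n}$, with $C$ absolute.
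\end{abstract}

\maketitle

\section*{Introduction}

This article deals with the \emph{factor problem} and with a stronger, simultaneous form of it. Let $P_1,\dots,P_n$ be continuous homogeneous polynomials of positive degrees $k_1,\dots,k_n$ on a Banach space $X$, and put $\kkk=k_1+\dots+k_n$. All our spaces are complex, and $\|P\|$ is the supremum of $|P|$ on the closed unit ball $B_X$. The factor problem asks for the largest constant $M=M(X,k_1,\dots,k_n)$ for which one always has
\begin{equation}\label{factor}
\|P_1\cdots P_n\|\ge M\,\|P_1\|\cdots\|P_n\|.
\end{equation}
The simultaneous form, known as the \emph{polynomial plank problem}, asks for a point $z\in B_X$ at which each factor is large:
\begin{equation}\label{plank}
|P_i(z)|\ge a_i^{k_i}\,\|P_i\|\qquad\text{for } i=1,\dots,n.
\end{equation}
We call an $n$-tuple $a=(a_1,\dots,a_n)$ of positive numbers \emph{admissible} for $X$ if such a point exists for all homogeneous $P_1,\dots,P_n$, whatever their degrees. Every admissible $a$ gives \eqref{factor} with $M=\prod a_i^{k_i}$. Let us write
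\begin{equation}\label{Mp}
M_p=\sqrt[p]{\frac{k_1^{k_1}\cdots k_n^{k_n}}{\kkk^{\kkk}}}=\max\Big\{\prod_{i=1}^n a_i^{k_i}:\ a_i>0,\ \sum_{i=1}^n a_i^p=1\Big\}.
\end{equation}

C.~Ben\'itez, Y.~Sarantopoulos and A.~Tonge \cite{BST} established \eqref{factor} with $M=M_1$ on every Banach space. D.~Pinasco \cite{P} obtained $M_2$ on Hilbert spaces, extending a theorem of J.~Arias-de-Reyna \cite{A} on linear forms. The main theorem of D.~Carando, D.~Pinasco and J.~T.~Rodr\'iguez \cite{CPR} gives $M_p$ on $L_p(\mu)$ and on the Schatten classes $\Sch_p$ for $1\le p\le2$, and this is optimal if the dimension is large enough. For $p>2$ and $\dim L_p(\mu)\ge n$, they proved
\begin{equation}\label{old}
n^{(\frac1p-\frac12)\kkk}\,M_2\le M(L_p(\mu),k_1,\dots,k_n)\le M_2 .
\end{equation}
Bounds depending on the dimension appear in \cite{CPR2,CPR3}. For linear forms on real Hilbert spaces, see the recent papers \cite{MO,GOP}.

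Much less is known about \eqref{plank}. For linear forms, K.~Ball showed that $\sum a_i<1$ suffices on any Banach space \cite{B1}, and that $\sum a_i^2\le1$ suffices on Hilbert spaces \cite{B2}. After work of A.~Kavadjiklis and S.~G.~Kim \cite{KK}, it was proved in \cite{CPR2} that $a$ is admissible for $L_p(\mu)$ and $\Sch_p$, $1\le p\le 2$, if $\sum a_i^p<n^{1-n}$. A.~Glazyrin, R.~Karasev and A.~Polyanskii \cite{GKP} found a unit vector of $\ell_2^N$ at distance at least $a_i$ from the zero set of each $P_i$. This implies \eqref{plank}, but their hypothesis $\sum k_ia_i^2\le1$ depends on the degrees.

Our main result, Theorem~\ref{main}, solves the polynomial plank problem for $1\le p\le2$: an $n$-tuple $a$ is admissible for $L_p(\mu)$, for $\Sch_p$ and for all their subspaces as soon as
\[
a_1^p+\dots+a_n^p<1 .
\]
The bound $1$ cannot be increased, and with $p=1$ the result holds on every Banach space. By \eqref{Mp} it contains the main theorem of \cite{CPR}. It also extends Ball's complex plank theorem to all degrees.

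For $2<p<\infty$ we show that $\sum a_i^2<2/p$ suffices, and we describe, up to an absolute constant, the $n$-tuples that are admissible for all subspaces of $L_p$. In this range we also find the exact best constant in \eqref{factor} over all subspaces of $L_p$. Finally, we prove \eqref{old} with $e^{-\kkk/2}$ in place of $n^{(1/p-1/2)\kkk}$ for all $2\le p\le\infty$, and with $8^{-\kkk/2}$ on $\Sch_p$. An exponential factor is unavoidable here. We do not determine the exact value of $M(L_p(\mu),k_1,\dots,k_n)$ for $p>2$.

\section{Main results}

The geometry of the space will enter through the following notion. Let $x_1,\dots,x_n$ be nonzero vectors of $X$. A \emph{smooth lifting} of these vectors consists of a finite dimensional normed space $E$, a linear map $T:E\to X$ with $\|T\|\le1$, vectors $y_i\in E$ with $Ty_i=x_i$, and weights $w_i>0$ such that
\begin{equation}\label{smooth}
t\longmapsto w_i|t|^2-\|y+ty_i\|_E^2\quad\text{is subharmonic on $\zC$}
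\end{equation}
for every $y\in E$ and every $i$. Its \emph{size} is $(\sum w_i)^{1/2}$. If $E$ is a Hilbert space we can take $w_i=\|y_i\|^2$, since the function in \eqref{smooth} is then harmonic. We may always replace $E$ by the span of the $y_i$, so the notion depends only on the span of the $x_i$ and not on the ambient space.

O.~Ortega-Moreno \cite{O} proved Ball's complex plank theorem by maximizing a weighted product of the linear forms and applying the maximum principle. This method was developed in \cite{GKP,GKP2}, and we follow it too. The difference is that we do not maximize a product of powers of the $P_i$. We replace each $P_i$ by an eigenpolynomial of large degree of a differential operator. In one variable, such eigenpolynomials were studied by G.~M\'asson and B.~Shapiro \cite{MS} and by T.~Bergkvist and H.~Rullg\aa rd \cite{BR}. Our choice is suggested by the result of \cite{BR} that their normalized logarithmic derivatives converge to a $k$-th root of $1/P$.

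We write $\partial_y$ for the complex derivative in the direction $y$.

\begin{lemma}\label{eigen}
Let $P$ be a $k$-homogeneous polynomial on a finite dimensional space $E$, and let $y\in E$ satisfy $P(y)=1$. For every $m\ge k$ there is a nonzero $m$-homogeneous polynomial $Q$ on $E$ such that
\[
P\cdot\partial_y^{\,k}Q=\frac{m!}{(m-k)!}\,Q .
\]
\end{lemma}
\begin{proof}
Choose coordinates in which $y=(1,0,\dots,0)$. Then $P$ is $z_1^k$ plus terms of lower degree in $z_1$. The operator $Q\mapsto P\cdot\partial_y^kQ$ acts on the space of $m$-homogeneous polynomials. It sends the monomial $z^\alpha$ to $\alpha_1(\alpha_1-1)\cdots(\alpha_1-k+1)z^\alpha$ plus monomials of lower degree in $z_1$. So it is triangular, and its diagonal entry at $z_1^m$, which is $m!/(m-k)!$, is an eigenvalue.
\end{proof}

To bound $|P|$ from below it is therefore enough to bound $|\partial_y^kQ/Q|$ from above. The next lemma does this at a point of maximum.

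\begin{lemma}\label{zeros}
Let $m\ge4$ and let $\varphi:\zC\to\mathbb R$ be a continuous function such that $m|t|^2-\varphi(t)$ is subharmonic. Let $F$ be a nonzero polynomial on $\zC$ such that $|F|^2e^{-\varphi}$ attains its maximum at $0$.
\begin{enumerate}
\item[(a)] If $\prod_{j=1}^r(1-b_jt)$ divides $F$, then $|b_1+\dots+b_r|\le\sqrt{mr}$.
\item[(b)] If a polynomial $g$ divides $F$, $\deg g\le m$ and $g(0)=1$, then for every $k$
\[
|g^{(k)}(0)|\le\big(1+\varepsilon_k(m)\big)\,m^k,\qquad\text{where }\ \varepsilon_k(m)=k!\,e\,\big(e^{4/\sqrt m}-1\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) After a rotation of the variable, $\sum b_j$ is real and nonnegative. Take $c,\delta>0$ and put $R=\sqrt{c^2+\delta}$, so that the circle $|t-c|=R$ surrounds $0$. On this circle $\bar t=c+R^2/(t-c)$. Hence the affine function
\[
L_j(t)=\frac{(1-\bar b_jc)(t-c)-\bar b_jR^2}{R}
\]
has the same modulus there as $1-b_jt$. Moreover, $|L_j(0)|=|c+\delta b_j|/R$. Let $\widetilde F$ be the polynomial obtained from $F$ by replacing each factor $1-b_jt$ with $L_j(t)$. The function
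\[
\log|\widetilde F(t)|^2-\varphi(t)+m\big(|t-c|^2-R^2\big)
\]
is subharmonic. On the circle it equals $\log|F|^2-\varphi$, which is at most $\log|F(0)|^2-\varphi(0)$. By the maximum principle its value at $0$ obeys the same bound, that is,
\[
\sum_{j=1}^r\log\frac{|c+\delta b_j|^2}{c^2+\delta}\le m\delta .
\]
Dividing by $\delta$ and letting $\delta\to0$, we get $\frac2c\sum b_j-\frac r{c^2}\le m$. Now take $c=\sqrt{r/m}$.

(b) Write $g(t)=\prod_j(1-b_jt)$, with at most $m$ factors. Part (a) applies to any subfamily of these factors. So $|b_j|\le\sqrt m$ for every $j$, and the sum of any subfamily of the $b_j$ has modulus at most $m$. Grouping the $b_j$ by the sign of their real parts, and then by the sign of their imaginary parts, gives $\sum|b_j|\le4m$. Hence $\sum|b_j|^2\le4m^{3/2}$.

Let $\beta=\frac1m\sum b_j$, so that $|\beta|\le1$. Since $|\log(1-u)+u|\le|u|^2$ for $|u|\le1/2$, for $|t|\le1$ we have
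\[
g(t/m)=e^{-\beta t+\eta(t)}\qquad\text{with}\quad|\eta(t)|\le\frac1{m^2}\sum_j|b_j|^2\le\frac4{\sqrt m}.
\]
Thus $|g(t/m)-e^{-\beta t}|\le e\,(e^{4/\sqrt m}-1)$ on the unit disc, and Cauchy's estimate gives $|m^{-k}g^{(k)}(0)-(-\beta)^k|\le\varepsilon_k(m)$.
\end{proof}

All our simultaneous bounds come from the following theorem.

\begin{theorem}\label{general}
Suppose that $x_1,\dots,x_n\in X$ have a smooth lifting of size $A$. Then, for any homogeneous polynomials $P_1,\dots,P_n$ on $X$, there is $z$ in the span of $x_1,\dots,x_n$ such that
\[
\|z\|\le A\qquad\text{and}\qquad|P_i(z)|\ge|P_i(x_i)|\quad\text{for }i=1,\dots,n.
\]
In particular, if $X$ is a Hilbert space we can have $\|z\|^2\le\sum\|x_i\|^2$.
\end{theorem}
\begin{proof}
Discarding the indices with $P_i(x_i)=0$ and normalizing, we assume $P_i(x_i)=1$ for all $i$. Composing with $T$, we may also assume that $X=E$, that $x_i=y_i$, and that these vectors span $E$.

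Let $\nu$ be a large integer and put $m_i=\lceil\nu w_i\rceil$. Lemma~\ref{eigen} provides nonzero $m_i$-homogeneous polynomials $Q_i$ with
\begin{equation}\label{eigeneq}
P_i\cdot\partial_{y_i}^{\,k_i}Q_i=\frac{m_i!}{(m_i-k_i)!}\,Q_i .
\end{equation}
Let $z_\nu$ be a point where $|Q_1(z)\cdots Q_n(z)|^2e^{-\nu\|z\|^2}$ attains its maximum on $E$. No $Q_i$ vanishes at $z_\nu$, and maximality along the ray through $z_\nu$ gives
\[
\|z_\nu\|^2=\frac{m_1+\dots+m_n}{\nu}\longrightarrow A^2\qquad(\nu\to\infty).
\]
Fix $i$. By \eqref{smooth}, the hypotheses of Lemma~\ref{zeros}(b) hold for $m=m_i$ and
\[
\varphi(t)=\nu\|z_\nu+ty_i\|^2,\quad F(t)=\prod_{j=1}^nQ_j(z_\nu+ty_i),\quad g(t)=\frac{Q_i(z_\nu+ty_i)}{Q_i(z_\nu)} .
\]
By \eqref{eigeneq} we have $P_i(z_\nu)\,g^{(k_i)}(0)=m_i!/(m_i-k_i)!$. Therefore
\[
|P_i(z_\nu)|\ge\frac{m_i(m_i-1)\cdots(m_i-k_i+1)}{\big(1+\varepsilon_{k_i}(m_i)\big)\,m_i^{k_i}}\longrightarrow1\qquad(\nu\to\infty).
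\]
Any limit point $z$ of $(z_\nu)$ has the required properties.
\end{proof}

\begin{remark}\label{passage}
Suppose that there is $A<1$ such that, for all unit vectors $u_1,\dots,u_n\in X$, the vectors $a_iu_i$ have a smooth lifting of size at most $A$. Then $a$ is admissible for $X$. Indeed, choose $u_i$ with $|P_i(u_i)|\ge A^{k_i}\|P_i\|$, and let $z$ be given by Theorem~\ref{general} for $x_i=a_iu_i$. Then $z/A$ satisfies \eqref{plank}. If the $P_i$ attain their norms, for instance if $\dim X<\infty$, the same argument works with $A=1$. In that case the strict inequalities assumed in Theorems~\ref{banach}, \ref{main} and~\ref{plankbig} can be relaxed to non-strict ones.
\end{remark}

\begin{lemma}\label{union}
If two finite families of vectors of $X$ have smooth liftings of sizes $A$ and $A'$, then their union has one of size $A+A'$.
\end{lemma}
\begin{proof}
Let $T:E\to X$ and $T':E'\to X$ be the two maps. On $E\oplus E'$ put
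\[
\|(y,y')\|^2=(A+A')\Big(\frac{\|y\|^2}{A}+\frac{\|y'\|^2}{A'}\Big)\ge\big(\|y\|+\|y'\|\big)^2 .
\]
Then $(y,y')\mapsto Ty+T'y'$ is a contraction. Condition \eqref{smooth} holds with the weights $(A+A')w_i/A$ and $(A+A')w_j'/A'$, whose sum is $(A+A')^2$.
\end{proof}

A single vector $x$ has a smooth lifting of size $\|x\|$, with $E=\zC x$. So any $x_1,\dots,x_n$ have one of size $\sum\|x_i\|$, and Remark~\ref{passage} gives the following.

\begin{theorem}\label{banach}
If $\sum a_i<1$, then $a$ is admissible for every Banach space.
\end{theorem}

\section{The spaces $L_p$ and $\Sch_p$}

It remains to construct good liftings. For $p\le2$ we use a change of density, a classical device in the theory of $L_p$ spaces (see, for example, \cite{L}).

\begin{lemma}\label{density}
Let $1\le p\le2$. Any nonzero $x_1,\dots,x_n$ in $L_p(\mu)$ or in $\Sch_p$ have a smooth lifting of size at most $(\sum\|x_i\|_p^p)^{1/p}$, in which $E$ is a Hilbert space and $w_i=\|y_i\|^2$.
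\end{lemma}
\begin{proof}
We may assume $p<2$. In $\Sch_p$, let $G=(\sum x_i^*x_i)^{1/2}$. C.~McCarthy \cite{Mc} proved that $\tr(U+V)^r\le\tr U^r+\tr V^r$ for positive operators $U,V$ and $0<r\le1$. With $r=p/2$ this gives $\|G\|_p^p\le\sum\|x_i\|_p^p$. By homogeneity, it is enough to find a lifting of size at most $1$ when $\|G\|_p=1$.

Since $\sum\|x_i\xi\|^2=\|G\xi\|^2$ for every vector $\xi$, we can write $x_i=v_iG$ with $\sum v_i^*v_i\le I$. The operators $y_i=v_iG^{p/2}$ belong to $\Sch_2$, and $\sum\|y_i\|_2^2\le\tr G^p=1$. By H\"older's inequality, $Ty=yG^{1-p/2}$ defines a contraction from $\Sch_2$ to $\Sch_p$, and $Ty_i=x_i$. Take for $E$ the span of the $y_i$.

In $L_p(\mu)$ the same formulas apply, with $G=(\sum|x_i|^2)^{1/2}$ and $v_i=x_i/G$, where $0/0=0$. Here $G^p\le\sum|x_i|^p$ holds pointwise.
\end{proof}

\begin{theorem}\label{main}
Let $1\le p\le2$, let $X$ be a closed subspace of $L_p(\mu)$ or of $\Sch_p$, and let $P_1,\dots,P_n$ be homogeneous polynomials on $X$ of degrees $k_1,\dots,k_n$. If $a_1,\dots,a_n>0$ satisfy $\sum a_i^p<1$, there is $z\in B_X$ such that
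\[
|P_i(z)|\ge a_i^{k_i}\,\|P_i\|\qquad\text{for }i=1,\dots,n.
\]
If $X=L_p(\mu)$ has dimension at least $n$, or $X=\Sch_p(H)$ with $\dim H\ge n$, then for any prescribed degrees there are polynomials for which this is impossible whenever $\sum a_i^p>1$.
\end{theorem}
\begin{proof}
The first assertion follows from Lemma~\ref{density} and Remark~\ref{passage}. For the second, take norm one functionals $\phi_1,\dots,\phi_n$ with $\sum|\phi_i(z)|^p\le\|z\|^p$ for all $z$. Disjointly supported functionals on $L_p(\mu)$ have this property, and so do the diagonal entries on $\Sch_p(H)$. Then put $P_i=\phi_i^{k_i}$.
\end{proof}

Multiplying the $n$ inequalities and letting $a_i\to(k_i/\kkk)^{1/p}$, we recover the constant $M_p$ of \cite{CPR}.

\begin{remark}
Theorem~\ref{main} also holds for infinite sequences of polynomials. The proof of Lemma~\ref{density} applies to a sequence $(x_i)$ with $\sum\|x_i\|_p^p<1$, and gives vectors $y_i$ in a Hilbert space with $\sum\|y_i\|^2<1$. Let $(f_j)$ be an orthonormal basis of their closed span. Choose $1\le\lambda_j\to\infty$ with $\sum_{i,j}\lambda_j|\langle y_i,f_j\rangle|^2\le1$. The unit ball of the Hilbertian norm $(\sum_j\lambda_j|\langle y,f_j\rangle|^2)^{1/2}$ is compact for the original norm. So we can apply Theorem~\ref{general} to $y_1,\dots,y_n$ with the new norm, and take a limit point as $n\to\infty$.
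\end{remark}

\begin{remark}
Homogeneity can be dropped at a small cost. In the setting of Theorem~\ref{main}, let $P_i$ be any continuous polynomials of degrees at most $k_i$. We claim that \eqref{plank} has a solution if $A+B<1$, where $A=\|a\|_p$ and $B=\|a\|_2$. Since $a$ can be slightly enlarged, it is enough to obtain $|P_i(z)|\ge a_i^{k_i}|P_i(u_i)|$ for given unit vectors $u_i$.

Lift the vectors $a_iu_i$ by Lemma~\ref{density}, and put $\lambda=A/B$ and $a_0^2=A^2+\lambda B^2$. Give $E\oplus\zC$ the norm $(\|y\|^2+\lambda|t|^2)^{1/2}$. Apply Theorem~\ref{general} to the homogeneous polynomials $t^{k_i}P_i(Ty/t)$ at the vectors $(y_i,a_i)$, together with the linear form $t$ at $(0,a_0)$. We get a point $(y,t)$ with $|t|\ge a_0$ and $\|y\|^2+\lambda|t|^2\le(1+\lambda)a_0^2$. Hence $\|y\|\le a_0\le|t|\le A+B<1$, and $z=Ty/t$ is as required.
\end{remark}

For $p>2$ the norm of the space itself satisfies \eqref{smooth}. This is a consequence of part (a) of the next lemma. Part (b) will be used in Section~\ref{sec3}. For $p=1$ it is a form of U.~Haagerup's complex convexity inequality, see \cite{DGT}. As usual, $\partial\bar\partial=\Delta/4$.

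\begin{lemma}\label{levi}
Let $h$ be a polynomial on $\zC$ with values in the $N\times N$ matrices. At every point where $h$ is invertible, we have
\begin{enumerate}
\item[(a)] $\partial\bar\partial\,\|h\|_p^2\le\frac p2\,\|h'\|_p^2$ if $2\le p<\infty$;
\item[(b)] $\partial\bar\partial\,\|h\|_p^2\ge\frac12\,\|h'\|_p^2$ if $1\le p\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplying by constant unitaries and by a scalar, we may assume that at the given point $h$ is diagonal, with entries $s_j>0$ and $\sum s_j^p=1$. Let $y$ be the value of $h'$ there. We have $\|h\|_p^p=\tr\psi(h^*h)$ with $\psi(u)=u^{p/2}$, while $\partial(h^*h)=h^*y$ and $\partial\bar\partial(h^*h)=y^*y$. The formula for the second derivative of a trace function gives
\[
\partial\bar\partial\,\|h\|_p^p=\sum_{j,l}\Big(\psi'(s_l^2)+s_j^2\,\frac{\psi'(s_j^2)-\psi'(s_l^2)}{s_j^2-s_l^2}\Big)|y_{jl}|^2=\frac p2\sum_{j,l}\kappa_{jl}|y_{jl}|^2 ,
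\]
where $\kappa_{jl}=(s_j^p-s_l^p)/(s_j^2-s_l^2)$. The quotients are read as limits when $s_j=s_l$. Hence
\[
\partial\bar\partial\,\|h\|_p^2=\sum_{j,l}\kappa_{jl}|y_{jl}|^2+\frac2p\Big(\frac2p-1\Big)\big|\partial\|h\|_p^p\big|^2 .
\]
The last term is nonpositive in case (a) and nonnegative in case (b), so we only have to estimate the sum.

(a) For $0\le\theta\le1$ put $K_{jl}=K_{jl}(\theta)=\theta s_j^p+(1-\theta)s_l^p$. By the convexity of $u^{p/2}$,
\[
\kappa_{jl}=\frac p2\int_0^1\big(\theta s_j^2+(1-\theta)s_l^2\big)^{\frac p2-1}d\theta\le\frac p2\int_0^1K_{jl}^{1-2/p}\,d\theta .
\]
The map $y\mapsto(K_{jl}^{\xi/2}y_{jl})$ is an isometry from $\Sch_2$ to $\ell_2$ when $\re\xi=0$. It is a contraction from $\Sch_\infty$ to $\ell_2$ when $\re\xi=1$, because the rows and columns of $y$ have length at most $\|y\|_\infty$. Complex interpolation at $\xi=1-2/p$ gives $\sum K_{jl}^{1-2/p}|y_{jl}|^2\le\|y\|_p^2$, and (a) follows.

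(b) For $s>t>0$ we have
\[
(s^p-t^p)(s^{2-p}+t^{2-p})-(s^2-t^2)=(st)^{2-p}(s^{2p-2}-t^{2p-2})\ge0,
\]
so $\kappa_{jl}\ge(s_j^{2-p}+s_l^{2-p})^{-1}$. Let $u_{jl}=y_{jl}/(s_j^{2-p}+s_l^{2-p})$, and let $D$ be the diagonal matrix with entries $s_j^{1-p/2}$. Then $y=D^2u+uD^2$, and $D$ has norm one in $\Sch_{2p/(2-p)}$. H\"older's inequality gives
\[
\|y\|_p^2\le\big(\|Du\|_2+\|uD\|_2\big)^2\le2\sum_{j,l}\frac{|y_{jl}|^2}{s_j^{2-p}+s_l^{2-p}}\le2\sum_{j,l}\kappa_{jl}|y_{jl}|^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{plankbig}
Let $2<p<\infty$ and suppose that, for some $0\le r\le n$,
\[
\sum_{i\le r}a_i+\Big(\frac p2\sum_{i>r}a_i^2\Big)^{1/2}<1 .
\]
Then $a$ is admissible for every closed subspace of $L_p(\mu)$ or of $\Sch_p$. In particular, this is so if $\sum a_i^2<2/p$.
\end{theorem}
\begin{proof}
We claim that $t\mapsto\frac p2\|x\|_p^2|t|^2-\|y+tx\|_p^2$ is subharmonic for all $x$ and $y$. If $x,y$ are matrices and $y$ is invertible, this function is continuous, and it is subharmonic outside a finite set by Lemma~\ref{levi}(a). So it is subharmonic on $\zC$. Subharmonicity is preserved by locally uniform limits, so the claim extends to all matrices and then to $\Sch_p$. It holds in $L_p(\mu)$ because two simple functions lie in an isometric copy of some $\ell_p^N$, which is the diagonal of $\Sch_p(\zC^N)$.

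Hence the inclusion of their span is a smooth lifting of $x_{r+1},\dots,x_n$, with $w_i=\frac p2\|x_i\|_p^2$. We add $x_1,\dots,x_r$ one at a time by Lemma~\ref{union}, and conclude by Remark~\ref{passage}.
\end{proof}

To measure the sharpness of this result, let $Z_p^n$ be the span of the coordinate functions $\zeta_1,\dots,\zeta_n$ in $L_p(\zT^n)$, where the torus carries its Haar probability. Put
\[
\sigma_p(a)=\|a_1\zeta_1+\dots+a_n\zeta_n\|_{L_p(\zT^n)} .
\]
This norm depends only on the moduli $|a_i|$ and is nondecreasing in each of them. The coefficient functionals $\phi_i(\sum c_j\zeta_j)=c_i$ have norm one on $Z_p^n$.

\begin{remark}
Testing on $P_i=\phi_i^{k_i}$, we see that $\sigma_p(a)\le1$ is necessary for $a$ to be admissible for $Z_p^n$. Conversely, let $a_1\ge\dots\ge a_n$. P.~Hitczenko \cite{H} proved that
\[
\sum_{i\le p}a_i+\Big(p\sum_{i>p}a_i^2\Big)^{1/2}\le C\,\Big\|\sum_{i=1}^n a_i\epsilon_i\Big\|_p
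\]
for independent random signs $\epsilon_i$, with $C$ absolute. Conditioning on the signs of $\re\zeta_i$ shows that the last norm is at most $\frac\pi2\sigma_p(a)$. So there is an absolute constant $c>0$ such that $\sigma_p(a)<c$ makes $a$ admissible for every subspace of $L_p$, $2<p<\infty$.
\end{remark}

\section{Products in the case $p>2$}\label{sec3}

For the product inequality \eqref{factor} we can be more precise. The tool is the classical fact that the Mahler measure of a polynomial dominates its coefficients at the vertices of the Newton polytope.

Let $F(\zeta)=\sum_\alpha\widehat F(\alpha)\zeta^\alpha$ be a trigonometric polynomial on $\zT^n$ with values in $X$, and let $e_1,\dots,e_n$ be the canonical basis of $\zZ^n$. We say that $F$ \emph{exposes} $x_1,\dots,x_n$ if, for each $i$, we have $\widehat F(e_i)=x_i$ and there is $d\in\zZ^n$, depending on $i$, such that
\begin{equation}\label{vertex}
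d\cdot(\alpha-e_i)>0\qquad\text{whenever }\ \widehat F(\alpha)\ne0\ \text{ and }\ \alpha\ne e_i .
\end{equation}

\begin{lemma}\label{mahler}
If $F$ exposes $x_1,\dots,x_n$, then all homogeneous polynomials $P_1,\dots,P_n$ on $X$ satisfy
\[
|P_1(x_1)\cdots P_n(x_n)|\le\|P_1\cdots P_n\|\,\Big(\int_{\zT^n}\|F\|\Big)^{\kkk}.
\]
\end{lemma}
\begin{proof}
Fix $i$ and take $d$ as in \eqref{vertex}. For each $\zeta\in\zT^n$, the function $t\mapsto t^{-d_i}F(t^{d_1}\zeta_1,\dots,t^{d_n}\zeta_n)$ is a polynomial in $t$ with constant term $\zeta_ix_i$. Jensen's inequality and the homogeneity of $P_i$ give
\[
\log|P_i(x_i)|\le\int_{\zT}\log\big|P_i\big(F(t^{d_1}\zeta_1,\dots,t^{d_n}\zeta_n)\big)\big|\,dt .
\]
Integrating in $\zeta$, we obtain $\log|P_i(x_i)|\le\int_{\zT^n}\log|P_i\circ F|$. The sum over $i$ of the right-hand sides is at most $\log\|P_1\cdots P_n\|+\kkk\int\log\|F\|$, and the concavity of the logarithm finishes the proof.
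\end{proof}

\begin{theorem}\label{subspaces}
Let $2\le p<\infty$. Every nonzero closed subspace $X$ of $L_p(\mu)$ satisfies
\[
M(X,k_1,\dots,k_n)\ \ge\ \max_{a_1,\dots,a_n>0}\ \frac{a_1^{k_1}\cdots a_n^{k_n}}{\sigma_p(a)^{\kkk}}\ \ge\ \Gamma\Big(1+\frac p2\Big)^{-\kkk/p}M_2 .
\]
The first inequality is an equality for $X=Z_p^n$, for all $n$ and all degrees.
\end{theorem}
\begin{proof}
Let $u_1,\dots,u_n$ be unit vectors of $X$. Then $F(\zeta)=\sum a_i\zeta_iu_i$ exposes $a_1u_1,\dots,a_nu_n$, with $d=-e_i$. J.~Jenkins and T.~Tkocz \cite{JT} proved that, for $p\ge2$, the $1$-homogeneous function $\tau\mapsto\sigma_p(\tau_1^{1/p},\dots,\tau_n^{1/p})^p$ is concave on $[0,\infty)^n$. Therefore
\[
\int_{\zT^n}\|F\|_p^p=\int\sigma_p\big(a_1|u_1|,\dots,a_n|u_n|\big)^p\,d\mu\le\sigma_p(a)^p .
\]
We apply Lemma~\ref{mahler} and take the supremum over the $u_i$ to get the first inequality. On $Z_p^n$ the polynomials $\phi_i^{k_i}$ have norm one, and the norm of their product is exactly the maximum in the statement. The second inequality follows from \eqref{Mp} and the sharp Khintchine inequality $\sigma_p(a)\le\Gamma(1+p/2)^{1/p}\|a\|_2$, valid for $p\ge2$ \cite{BC,KoKw}.
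\end{proof}

For fixed degrees, the optimal constant in Theorem~\ref{subspaces} tends to $M_1$ as $p\to\infty$. The full spaces behave much better, because $F$ need not take its values in the span of the $x_i$. The functions $F$ that we use come from the theory of lacunary Fourier coefficients. For $L_p$ it is the construction of Rudin--Shapiro type due to J.~Clunie \cite{C} and J.~Fournier \cite{F1}. For $\Sch_p$ we dualize an inequality of Paley type and convolve with a Riesz product; see \cite{F2} for these techniques. Below, $\Sch_\infty$ denotes the compact operators.

\begin{theorem}\label{uniform}
For $2\le p\le\infty$ and all degrees $k_1,\dots,k_n$, we have
\[
M(L_p(\mu),k_1,\dots,k_n)\ge e^{-\kkk/2}M_2\qquad\text{and}\qquad M(\Sch_p,k_1,\dots,k_n)\ge8^{-\kkk/2}M_2 .
\]
\end{theorem}
\begin{proof}
Let $\sum\|x_i\|_p^2\le1$. By Lemma~\ref{mahler} and \eqref{Mp}, it suffices to find $F$ exposing $x_1,\dots,x_n$ with $\int\|F\|_p\le\sqrt e$ in the first case, and with $\int\|F\|_p\le\sqrt8$ in the second.

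We start with $L_p(\mu)$. Let $G=(\sum|x_i|^2)^{1/2}$ and $v_i=x_i/G$, where $0/0=0$. The triangle inequality in $L_{p/2}$ gives $\|G\|_p\le1$. Define $F(\zeta)$ as $G$ times the upper right entry of the product
\[
\begin{pmatrix}1&v_1\zeta_1\\-\overline{v_1\zeta_1}&1\end{pmatrix}\cdots\begin{pmatrix}1&v_n\zeta_n\\-\overline{v_n\zeta_n}&1\end{pmatrix}.
\]
The $j$-th matrix is $(1+|v_j|^2)^{1/2}$ times a unitary, and $\sum|v_j|^2\le1$. So $|F(\zeta)|\le\sqrt e\,G$ pointwise. Expanding the product, we see that $\widehat F(e_i)=x_i$ and that every frequency of $F$ has the form
\[
\alpha=e_{j_1}-e_{j_2}+\dots+e_{j_{2r+1}},\qquad j_1<j_2<\dots<j_{2r+1}.
\]
Given $i$, let $d_i=-n^2$ and $d_j=|j-i|$ for $j\ne i$. If $\alpha_i\le0$, then $d\cdot(\alpha-e_i)\ge n^2-\sum_j|j-i|>0$. If $\alpha_i=1$ and $\alpha\ne e_i$, then $\alpha-e_i$ is a nonempty sum of terms $e_j-e_l$ with $j<l<i$ or $i<l<j$, and $d_j>d_l$ for each of them. Thus \eqref{vertex} holds.

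We turn to $\Sch_p$. By the continuity of the polynomials it is enough to treat finite rank operators $x_i$, so we work with $N\times N$ matrices. Let $q\in[1,2]$ be the conjugate exponent of $p$. Every matrix polynomial $h$ in one variable satisfies
\begin{equation}\label{haagerup}
\int_{\zT}\|h\|_q^2\ge\|h(0)\|_q^2+\frac12\|h'(0)\|_q^2 .
\end{equation}
To see this, we may assume by continuity that $h(0)$ is invertible, so that $h$ is invertible outside a finite set. Both $\|h\|_q^2$ and $\|h'\|_q^2$ are subharmonic. The Riesz representation formula and Lemma~\ref{levi}(b) then give
\[
\int_{\zT}\|h\|_q^2-\|h(0)\|_q^2\ge\frac1\pi\int_{|t|<1}\|h'(t)\|_q^2\,\log\frac1{|t|}\,dA(t)\ge\frac12\|h'(0)\|_q^2 ,
\]
where $dA$ is the area measure.

Let $\Lambda\subset\zZ^n$ consist of $0$ and of the vectors whose first nonzero coordinate is positive. A trigonometric polynomial $h$ with frequencies in $\Lambda$ has the form $h_0+\zeta_1h_1+\zeta_1^2h_2+\cdots$, where the $h_j$ depend only on $\zeta_2,\dots,\zeta_n$. Here $h_1$ has mean $\widehat h(e_1)$, and $h_0$ is of the same kind as $h$ in the remaining variables. Applying \eqref{haagerup} in the variable $\zeta_1$ and using induction on $n$, we get
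\[
\int_{\zT^n}\|h\|_q^2\ge\frac12\sum_{i=1}^n\|\widehat h(e_i)\|_q^2 .
\]
So the functional $h\mapsto\sum_i\tr(x_i\widehat h(e_i))$ has norm at most $\sqrt2$ on this subspace of $L_2(\zT^n;\Sch_q)$. By the Hahn--Banach theorem, it equals $h\mapsto\int\tr(F_0(\zeta)h(\bar\zeta))\,d\zeta$ for some $F_0$ of norm at most $\sqrt2$ in $L_2(\zT^n;\Sch_p)$. This means that $\widehat{F_0}(e_i)=x_i$ and that $\widehat{F_0}$ vanishes on the rest of $\Lambda$.

Let $F$ be the convolution of $2F_0$ with the probability density $\prod_j(1+\re\zeta_j)$. Then $\int\|F\|_p\le\sqrt8$ and $\widehat F(e_i)=x_i$. Apart from $e_1,\dots,e_n$, the frequencies of $F$ lie in $\{-1,0,1\}^n\setminus\Lambda$. Given $i$, let $d_i=-2^n$ and $d_j=-2^{n-j}$ for $j\ne i$, and let $\alpha\ne e_i$ be a frequency of $F$. If $\alpha_i\le0$, then $d\cdot(\alpha-e_i)\ge2^n-\sum_j2^{n-j}>0$. If $\alpha_i=1$, then $\alpha\notin\Lambda$. So its first nonzero coordinate is $\alpha_j=-1$ for some $j<i$, and $d\cdot(\alpha-e_i)\ge2^{n-j}-\sum_{l>j}2^{n-l}>0$. Thus \eqref{vertex} holds again.
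\end{proof}

\begin{remark}
The Hilbert space constant itself fails for every $p>2$, and it fails by an exponential factor. Indeed, the functionals $f\mapsto\widehat f(e_i)$ have norm one on $L_p(\zT^n)$, which is isometric to $L_p[0,1]$. If $q$ is the conjugate exponent and $\|f\|_p\le1$, H\"older's inequality gives
\[
\prod_{i=1}^n|\widehat f(e_i)|\le\Big(\frac1n\sum_{i=1}^n|\widehat f(e_i)|\Big)^n\le\Big(\frac{\sigma_q(1,\dots,1)}{\sqrt n}\Big)^n\,n^{-n/2}.
\]
By the central limit theorem, $\sigma_q(1,\dots,1)/\sqrt n$ tends to $\Gamma(1+q/2)^{1/q}$, which is less than $1$. Let $C_p$ be the least constant such that $M(L_p[0,1],k_1,\dots,k_n)\ge C_p^{-\kkk}M_2$ for all $n$ and all degrees. This example and Theorems~\ref{subspaces} and~\ref{uniform} show that
\[
1<\Gamma\Big(1+\frac q2\Big)^{-1/q}\le C_p\le\min\Big\{\Gamma\Big(1+\frac p2\Big)^{1/p},\ \sqrt e\Big\}.
\]
The two bounds agree to first order at $p=2$, so that
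\[
C_p=1+\frac{1-\gamma}4\,(p-2)+O\big((p-2)^2\big)\qquad\text{as }p\to2^+,
\]
where $\gamma$ is Euler's constant. We do not know the exact value of $C_p$. Nor do we know whether, on $L_p(\mu)$ itself, the bound $2/p$ of Theorem~\ref{plankbig} can be replaced by an absolute constant for polynomials of all degrees.
\end{remark}

\end{document}
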